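\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Age problem in holographic dark energy:\\ a sharp bound from the growth of structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We derive a sharp bound on the age of the universe at high redshift, for dark energy of arbitrary sign and equation of state. We assume standard physics up to recombination, deceleration from then until $z=2.33$, and gravitational clustering no stronger than the standard one. For the observed distances and a given age, linear growth is largest in a history made of two coasting phases. With the central DESI and Planck distances, a universe with at least the $\Lambda$CDM growth is at most $1.91$ Gyr old at $z=3.91$. The $2$ Gyr required by the quasar APM 08279+5255 reduce the fluctuation amplitude to at most $0.46$ of its $\Lambda$CDM value. For the Granda--Oliveros holographic model we also obtain a bound that needs no early-universe input and holds for all parameters and any curvature: $t(3.91)\le1.69\pm0.04$ Gyr for a sound horizon of $147$ Mpc.
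\end{abstract}

\section{Introduction}
Distant supernovae \cite{sn}, the cosmic microwave background (CMB) \cite{planck} and baryon acoustic oscillations (BAO) \cite{desi} agree that the cosmic expansion is accelerating. The dark energy (DE) responsible for this has not been identified. In the holographic approach its density is tied to an infrared length \cite{cohen,li}, and Granda and Oliveros \cite{go} proposed a local choice of this length, built from $H^2$ and $\dot H$.

Old high redshift objects (OHRO) test such models, since none of them can be older than the universe. The hardest case is the quasar APM 08279+5255 at $z=3.91$, whose iron abundance suggests an age of $2$--$3$ Gyr \cite{hasinger,friaca}. Including the time before its first stars, Yang and Zhang \cite{yang} estimate $2.3$ Gyr, with a $1\sigma$ lower limit of $2.0$ Gyr and a lowest limit of $1.7$ Gyr. The $\Lambda$CDM model provides $1.58$ Gyr.

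Granda, Oliveros and Cardona \cite{goc} accommodated $2$ Gyr in the model of \cite{go} by taking $h=0.56$, or $h=0.64$ with $\Omega_{m0}\le0.22$. A similar result holds for the event horizon cut-off \cite{wei}. Later work invoked an interaction together with curvature \cite{cui}, while other interacting models failed the test \cite{wll}. Recently, stellar ages have been used to test the dynamical DE suggested by DESI \cite{sousa}. All these studies examine particular parametrized models.

Model-independent bounds on cosmic times follow from the energy conditions \cite{visser,cattoen}, and there are related inequalities for the acoustic distances \cite{lewis}. Deceleration and distances alone do not decide the question, however: we exhibit a decelerating history that matches the distances used here and is $2.09$ Gyr old at $z=3.91$. The missing information is the growth of structure. Linder \cite{linder} used growth and the CMB distance to constrain several families of nonstandard histories at $z>2$, and we take the idea of combining them from his work.

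In this paper we optimize over all decelerating histories and find the exact relation between the age and the largest possible growth. To our knowledge this relation is new. We also bound the age in the model of \cite{go} on its whole parameter space. Both results are then compared with the quasar.

\section{Restricting the expansion history}
We begin with the holographic model. With $8\pi G=c=1$, its Friedmann equation is
\be\label{fried}
H^2+\frac{k}{a^2}=\frac13(\rho_m+\rho_r+\rho_\Lambda),\qquad \rho_\Lambda=3(\alpha H^2+\beta\dot H).
\ee
Put $y=1+z=1/a$, $S=(aH)^2$ and $P=dS/dy$, so that deceleration means $P\ge0$. For $\rho_m=3my^3$ and $\rho_r=3ry^4$, with $m>0$ and $r\ge0$, Eq.~(\ref{fried}) becomes
\be\label{Seq}
\tfrac12\beta yP+(1-\alpha+\beta)S+k=my+ry^2 .
\ee
We require two observed properties: acceleration today, and $S(y_L)>S(y_a)$ for two BAO redshifts with $1<y_a<y_L$. Then $P$ changes from negative to positive somewhere in $(1,y_L)$.

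This excludes $\beta=0$, for which $(1-\alpha)P=m+2ry$ has a fixed sign. For $\beta\ne0$ we set $n=3+2(1-\alpha)/\beta$ and differentiate (\ref{Seq}) once and twice:
\be\label{Peq}
\frac{d}{dy}(y^nP)=\frac2\beta\,y^{n-1}(m+2ry),\qquad
\frac{d}{dy}\Big(y^{n+1}\frac{dP}{dy}\Big)=\frac{4r}{\beta}\,y^n .
\ee
The first equation shows that $\beta>0$, and that $P$ has a single zero $y_t<y_L$, where $dP/dy>0$. The second then gives $dP/dy>0$ for all $y\ge y_t$. Hence $P\le P(y_L)$ below $y_L$ and $P\ge P(y_L)$ above it. For $y\ge y_L$ it follows that
\be
S(y)\ge by+d,\qquad b=\frac{S(y_L)-S(y_a)}{y_L-y_a},\qquad d=S(y_L)-by_L .
\ee
The age is $t=\int_y^\infty dy'/(y'^2\sqrt S)$. For $d>0$ and $z\ge z_L$ we therefore have
\be\label{gobound}
t(z)\le\frac{\sqrt{by+d}}{d\,y}-\frac{b}{d^{3/2}}\,\mathrm{arsinh}\sqrt{\frac{d}{by}},
\ee
whatever the values of $\alpha$, $\beta$, $k$, $\Omega_{m0}$ and $H_0$.

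The deceleration at $z\ge z_L$ survives an interaction $\dot\rho_m+3H\rho_m=Q$ with $Q<H\rho_m$. Indeed, $m+2ry$ in the first of Eqs.~(\ref{Peq}) is replaced by the derivative of $(\rho_m+\rho_r)/3y^2$, which is still positive. We now keep this property of the model and leave the DE otherwise arbitrary.

Let $z_*$ be the redshift of recombination and $z_q$ that of the object, with $z_L\le z_q<z_*$. We write
\[
x=\ln(y_*/y),\qquad X=\ln(y_*/y_L),\qquad x_q=\ln(y_*/y_q),
\]
and describe a history by its comoving Hubble radius $v(x)=1/(aH)$. Its age at $z_q$ is
\be\label{age}
t=t_*+\frac1{y_*}\int_0^{x_q}v\,e^xdx .
\ee
Our assumptions are the following.
\begin{itemize}
\item[(i)] The state at $z_*$ is given. It consists of the age $t_*$, the radius $v_*$, the matter density $\rho_{m*}=2\kappa^2y_*^3$, and the initial data of the linear matter contrast $\delta$.
\item[(ii)] There is no acceleration between $z_*$ and $z_L$. Thus $v$ is nondecreasing on $[0,X]$ and $v\ge v_*$.
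\item[(iii)] The distances obey $v(X)\le v_L$ and $\int_0^Xv\,dx\le\chi$, for given $v_L$ and $\chi$.
\item[(iv)] The contrast obeys $\ddot\delta+2H\dot\delta=\mu(t)\kappa^2y^3\delta$, with $0\le\mu\le1$.
\end{itemize}
Conserved matter with smooth DE has $\mu=1$. Values $\mu<1$ allow weaker gravity, or matter that decays into DE at a spatially uniform rate. No sign is imposed on $\rho_\Lambda$ or on its pressure.

With $g=\kappa\sqrt{y_*}\,v$ and $p=a^2\dot\delta\sqrt{y_*}/\kappa$, and a prime denoting $d/dx$, assumption (iv) reads
\be\label{sys}
\delta'=g\,e^{-x}p,\qquad p'=\mu g\,\delta,\qquad \delta(0)=1,\quad p(0)=U_* .
\ee
We suppose that $g_*=\kappa\sqrt{y_*}\,v_*\ge1$ and $2/3\le U_*\le1$. Both conditions hold for the standard growing mode at recombination (see Section 3).

The extremal history consists of two coasting phases, with a switch at $x=s<x_q$:
\be\label{two}
\bar v=\begin{cases}v_1,&0\le x<s,\\ v_L,&s\le x\le X,\end{cases}
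\qquad v_1=v_L-\frac{v_LX-\chi}{s}.
\ee
It saturates (iii). Writing $y_s=y_*e^{-s}$, its age is
\be\label{tbar}
\bar t=t_*+v_1\Big(\frac1{y_s}-\frac1{y_*}\Big)+v_L\Big(\frac1{y_q}-\frac1{y_s}\Big).
\ee
Let $\bar\delta$ be its contrast for $\mu=1$. In each phase we set $\xi=2\kappa v\sqrt y$ and $U=pe^{-x/2}/\delta$. Then (\ref{sys}) is solved by modified Bessel functions,
\be\label{bessel}
\delta=\xi\,[c_1K_1(\xi)+c_2I_1(\xi)],\qquad U\delta=\xi\,[c_1K_0(\xi)-c_2I_0(\xi)].
\ee
Here $c_1=\delta(I_0+UI_1)$ and $c_2=\delta(K_0-UK_1)$ are evaluated at the start of the phase, and $\delta$ and $U$ are continuous at the switch. Finally we define
\be
J(u)=4-(4+2u)e^{-u/2},\qquad
\lambda_0(u)=\frac{6J(u)^2}{[14J(u)+u^2/2]\,[(u-1)e^u+1]} .
\ee

\medskip
\noindent\textbf{Theorem.} \emph{Let $4\le s<x_q$ and $v_*\le v_1\le v_L$. Put $L=X-s$ and suppose that}
\be\label{cond}
\lambda_0(s)\,e^{3s/2}\big(e^{x_q-s}-1-L\big)\ \ge\ 2L-4\big(1-e^{-L/2}\big).
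\ee
\emph{Then every history that satisfies (i)--(iv) and has $t\ge\bar t$ obeys $\delta(X)\le\bar\delta(X)$. The inequality is strict if $t>\bar t$.}
\medskip

The history (\ref{two}) attains the bound. Its jumps can be smoothed without violating (ii) or (iii), at an arbitrarily small cost in $t$ and $\delta(X)$. The bound is therefore optimal for smooth histories too.

The proof uses an adjoint equation and two Lagrange multipliers, as is usual in optimal control. The main work is to make the comparison global. The coefficients in (\ref{sys}) are nonnegative, so its Picard series increases with $\mu$, and it suffices to treat $\mu=1$.

\medskip
\noindent\emph{Step 1: the response of the growth.} Put $\epsilon=g-\bar g$, where $\bar g=\kappa\sqrt{y_*}\,\bar v$. This function is nondecreasing on each of $[0,s)$ and $[s,X]$, and nonpositive on the second interval. By (iii) and (\ref{age}),
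\be\label{moments}
\int_0^X\epsilon\,dx\le0,\qquad \int_0^{x_q}\epsilon\,e^xdx\ge0 .
\ee
Consider the histories $g_\tau=\bar g+\tau\epsilon\ge1$, with $0\le\tau\le1$. We show that $\ln\delta(X)$ is nonincreasing in $\tau$. For fixed $\tau$, solve
\[
A'=-g_\tau B,\qquad B'=-g_\tau e^{-x}A,\qquad A(X)=1,\quad B(X)=0 .
\]
Then $A>0$, $B\ge0$, and $A\delta+Bp$ has the constant value $\delta(X)$. Moreover $(A\,\partial_\tau\delta+B\,\partial_\tau p)'=\epsilon\,(Ae^{-x}p+B\delta)$. Integration gives
\be\label{resp}
\partial_\tau\ln\delta(X)=\int_0^X\epsilon\,W\,dx,\qquad W=\frac{Ae^{-x}p+B\delta}{\delta(X)}>0 .
\ee
When $W$ is differentiated, the terms containing $g_\tau$ cancel. With $Y=Be^{x/2}/A$, what remains is
\be\label{w}
w\equiv-W'=\frac{Ape^{-x}}{A\delta+Bp}=\frac{e^{-x/2}}{1/U+Y}.
\ee

\medskip
\noindent\emph{Step 2: bounds on $w$ for every $\tau$.} With $\gamma=g_\tau e^{-x/2}$, the ratios $U$ and $Y$ satisfy
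\[
U'=\gamma(1-U^2)-\tfrac12U,\qquad -Y'=\gamma(1-Y^2)-\tfrac12Y .
\]
Since $0<U(0)\le1$ and $Y(X)=0$, we have $0<U\le1$ and $0\le Y\le1$. Put $V=1/U-1\ge0$ and $\gamma_0=e^{-x/2}\le\gamma$. Then
\[
V'\le\tfrac12(1+V)-\gamma_0V(V+2).
\]
The function $V_0=1/3+1/(6\gamma_0)$ obeys the reverse inequality, because $V_0'=\tfrac12(1+V_0)-\tfrac23$ and
\[
\gamma_0V_0(V_0+2)=\frac49+\frac{7\gamma_0}9+\frac1{36\gamma_0}\ge\frac{4+\sqrt7}{9}>\frac23 .
\]
Also $V(0)\le1/2=V_0(0)$. Hence $V\le V_0$, and (\ref{w}) gives
\be\label{wb}
\ell(x)\equiv\frac{6e^{-x/2}}{14+e^{x/2}}\ \le\ w(x)\ \le\ e^{-x/2}.
\ee

Define $R(u)=\int_0^ux\ell\,dx\big/\int_0^uxe^xdx$. It decreases with $u$, because $\ell e^{-x}$ is decreasing. We have $J(u)=\int_0^uxe^{-x/2}dx$, and the Cauchy--Schwarz inequality gives
\[
J(u)^2\le\int_0^u\frac{xe^{-x/2}}{14+e^{x/2}}\,dx\ \big(14J(u)+u^2/2\big).
\]
This says that $R\ge\lambda_0$. In particular $R(3)\ge\lambda_0(3)>0.0155$. For $u\ge3$, both $\int_0^ux\ell\,dx$ and $e^{3u/2}/[(u-1)e^u+1]$ increase. Therefore
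\be\label{R}
R(u)>0.0155\quad(u\le3),\qquad R(u)e^{3u/2}\ge R(3)e^{9/2}>1\quad(u\ge3).
\ee

\medskip
\noindent\emph{Step 3: the multipliers.} Choose the positive numbers
\[
\lambda=\frac{\int_0^sxw\,dx}{\int_0^sxe^xdx}\ge R(s),\qquad \nu=W(s)+\lambda e^s,
\]
and set
\[
\phi=W-\nu+\lambda e^x\,\mathbf 1_{x<x_q},\qquad \Phi(x)=\int_s^x\phi\,dx'.
\]
Then $\Phi(s)=\Phi'(s)=0$, and $\Phi''=\lambda e^x-w$ on $[0,x_q)$. The choice of $\lambda$ gives $\Phi(0)=\int_0^sx\Phi''dx=0$. We claim that $\Phi\ge0$ on $[0,X]$.

First take $0<x_0<s$. Put $\zeta(x)=x-\theta\,(x-x_0)_+$, where $\theta>1$ is fixed by $\int_0^s\zeta e^xdx=0$. Then
\[
\Phi(x_0)=\int_{x_0}^s(x-x_0)(\lambda e^x-w)\,dx=\frac1\theta\int_0^s\zeta w\,dx .
\]
The function $\zeta$ changes sign once, at some $u\in(x_0,s)$. Let
\[
E=\int_0^u\zeta e^xdx=-\int_u^s\zeta e^xdx>0 .
\]
On $(0,u)$ both $\zeta/x$ and $\ell e^{-x}$ are nonincreasing. Chebyshev's integral inequality with weight $xe^x$, together with (\ref{wb}), gives $\int_0^u\zeta w\,dx\ge R(u)E$. On $(u,s)$ the function $-\zeta$ is a positive multiple of $x-u$, so
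\[
-\int_u^s\zeta w\,dx\le\sigma E,\qquad
\sigma=\frac{\int_u^s(x-u)e^{-x/2}dx}{\int_u^s(x-u)e^xdx}.
\]
It remains to show that $\sigma\le R(u)$. The number $\sigma$ is a weighted mean of the decreasing function $e^{-3x/2}$. If $u\ge3$, then $\sigma\le e^{-3u/2}<R(u)$ by (\ref{R}). If $u<3$, we replace the weight $(x-u)_+e^x$ by $xe^x$, and then the interval $(0,s)$ by $(0,4)$. The first change raises the mean because $(x-u)_+/x$ is nondecreasing, and the second because $s\ge4$. Thus
\[
\sigma\le\frac{J(4)}{3e^4+1}<0.0145<R(u).
\]
This proves $\Phi\ge0$ on $[0,s]$.

On $[s,x_q]$ we have $\lambda e^x\ge R(s)e^x>e^{-x/2}\ge w$. So $\Phi$ is convex there, and hence nonnegative. On $[x_q,X]$ we have $\Phi''=-w$, so $\Phi$ is concave and only the endpoint $X$ needs checking:
\[
\Phi(X)=\lambda e^s\big(e^{x_q-s}-1-L\big)-\int_s^X(X-x)\,w\,dx .
\]
By (\ref{wb}) the integral is at most $e^{-s/2}[2L-4(1-e^{-L/2})]$. Since $\lambda\ge\lambda_0(s)$, condition (\ref{cond}) gives $\Phi(X)\ge0$. The claim is proved.

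\medskip
\noindent\emph{Step 4: conclusion.} We integrate by parts separately on the two intervals where $\epsilon$ is nondecreasing. Since $\Phi(0)=\Phi(s)=0$,
\[
\int_0^X\epsilon\phi\,dx=\epsilon(X)\Phi(X)-\int_{(0,s)}\Phi\,d\epsilon-\int_{(s,X]}\Phi\,d\epsilon\le0 .
\]
Equations (\ref{resp}) and (\ref{moments}) now yield
\[
\partial_\tau\ln\delta(X)=\int_0^X\epsilon\phi\,dx+\nu\int_0^X\epsilon\,dx-\lambda\int_0^{x_q}\epsilon e^xdx\le0,
\]
with strict inequality if $t>\bar t$. Integrating from $\tau=0$ to $\tau=1$ proves the theorem. $\square$

\section{Testing the bounds with the OHRO}
We take $z_q=3.91$ and $z_L=2.33$. The numbers below come from substituting published measurements into the closed formulas of Section 2. No fit is performed.

The DESI Lyman-$\alpha$ forest analysis \cite{lya} gives
\be
D_H(2.33)/r_d=8.600\pm0.066,\qquad D_M(2.33)/r_d=39.32\pm0.33,
\ee
where $D_H=1/H$, $D_M$ is the transverse comoving distance and $r_d$ is the sound horizon. The galaxy BAO give $D_H(0.934)/r_d=17.641\pm0.193$ \cite{desi}.

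Consider first the holographic model, with $z_a=0.934$. In units of $10^{-4}r_d^{-2}$ we have $S(y_a)=8.59\pm0.19$ and $S(y_L)=12.19\pm0.19$, so $b=2.58$ and $d=3.60$. With the two errors propagated as independent, Eq.~(\ref{gobound}) becomes
\be\label{gonum}
t(3.91)\le(3.53\pm0.08)\,r_d .
\ee
For $r_d=147.09$ Mpc \cite{planck} the right-hand side is $1.69\pm0.04$ Gyr. An age of $2$ Gyr needs $r_d\ge174\pm4$ Mpc, whatever the parameters of the model. The solution of \cite{goc} with $h=0.56$ and $\Omega_{m0}=0.27$ illustrates this. It has $D_H(2.33)\simeq1610$ Mpc, while the measured value for the Planck $r_d$ is $1265$ Mpc.

For the general bound we use the Planck values \cite{planck}: $y_*=1091$, $y_{\rm eq}=3403$, $\Omega_{m0}h^2=0.1430$, and $D_M(z_*)=r_*/\theta_*=13873$ Mpc. They give
\[
\kappa=1.5449\times10^{-4}\ {\rm Mpc}^{-1},\quad v_*=209\ {\rm Mpc},\quad g_*=1.066,\quad t_*=0.37\ {\rm Myr}.
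\]
In a flat universe the distances in (iii) are
\be
\begin{aligned}
v_L&=y_LD_H(2.33)=4212\pm33\ {\rm Mpc},\\
\chi&=D_M(z_*)-D_M(2.33)=8089\pm51\ {\rm Mpc}.
\end{aligned}
\ee
As initial data we take the growing mode $\delta\propto1+3y_{\rm eq}/2y$ \cite{meszaros}, which has $U_*=0.773$. This mode grows by a factor $270.1$ from $z_*$ to $z_L$. The cosmological constant multiplies this by ${}_2F_1(\tfrac13,1;\tfrac{11}6;-\Omega_{\Lambda0}/\Omega_{m0}y_L^3)=0.990$, so the $\Lambda$CDM growth is $267.3$. We compare histories through the ratio
\be
\mathcal G=\delta(X)/267.3 .
\ee
Table 1 lists the extremal histories and checks condition (\ref{cond}) for each. All of them have $s>4$ and $v_1>v_*$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline\hline
$1+z_s$ & $v_1$ (Mpc) & Eq.~(\ref{cond}) & $\bar\delta(s)$ & $U(s)$ & $\bar\delta(X)$ & $\bar t$ (Gyr) & $\mathcal G$\\ \hline\hline
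$18.5$ & $212$ & $2.17>1.13$ & $3.70$ & $0.436$ & $49.5$ & $2.093$ & $0.185$\\ \hline
$15.7$ & $367$ & $1.41>0.94$ & $12.86$ & $0.535$ & $122.5$ & $1.998$ & $0.458$\\ \hline
$14.6$ & $432$ & $1.11>0.87$ & $22.30$ & $0.562$ & $182.9$ & $1.953$ & $0.684$\\ \hline
$13.7$ & $487$ & $0.86>0.80$ & $35.92$ & $0.581$ & $259.0$ & $1.910$ & $0.969$\\ \hline
$13.6$ & $493$ & $0.83>0.79$ & $37.93$ & $0.583$ & $269.5$ & $1.905$ & $1.008$\\ \hline\hline
$14.5$ & $438$ & $1.08>0.86$ & $23.58$ & $0.565$ & $203.2$ & $1.996$ & $0.760$\\ \hline\hline
\end{tabular}
\caption{\it The largest growth compatible with an age of at least $\bar t$ at $z=3.91$, from Eqs.~(\ref{two})--(\ref{bessel}). The first five rows use the central distances. The last row uses $v_L=4320$ Mpc and $\chi=8250$ Mpc, each more than $3\sigma$ above its central value.}
\end{table}

The first row shows that deceleration and the distances alone allow $2.09$ Gyr. The second and fourth rows give our main numerical result:
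\be\label{main}
\begin{aligned}
t(3.91)\ge2\ {\rm Gyr}\ &\Longrightarrow\ \mathcal G\le0.46,\\
\mathcal G\ge1\ &\Longrightarrow\ t(3.91)\le1.91\ {\rm Gyr}.
\end{aligned}
\ee
The fifth row shows that the age ceiling cannot be lowered by more than $0.005$ Gyr. Condition (\ref{cond}) only becomes easier when $z_q$ decreases. So for $\mathcal G\ge1$ the fourth row also gives
\be
t(z)\le\Big(\frac{13.74}{1+z}-0.888\Big)\ {\rm Gyr},\qquad 2.33\le z\le3.91 .
\ee

Assumption (iii) consists of inequalities, so the last row covers all smaller distances. Even with both distances raised by $3\sigma$, an age of $2$ Gyr forces $\mathcal G<0.77$. The same increase in $\chi$ can instead represent a closed universe with $\Omega_k\simeq-0.007$. Open curvature lowers $\chi$ and strengthens the bound.

The choice of initial data has a limited effect. Since $\delta(X)=A(0)[1+Y(0)U_*]$ with $0\le Y(0)\le1$, any other $U_*\in[2/3,1]$, used in both the model and the reference, changes $\mathcal G$ by at most $13\%$.

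No such deficit of structure is observed. The cross-correlation of CMB lensing with DESI quasars, at effective redshifts $1.44$, $2.27$ and $2.75$, gives an amplitude about $1.5\sigma$ above the Planck $\Lambda$CDM prediction \cite{belsunce}. That analysis uses a $\Lambda$CDM background, so we take it as evidence against a deficit of the size in (\ref{main}) and do not assign a formal significance.

\section{Discussion}
We have determined how much time a decelerating universe can gain at high redshift. At fixed distance to recombination, a slower expansion near $z=4$ must be compensated by a faster one at earlier times, and the faster phase suppresses growth. The theorem gives the smallest possible suppression. With the central distances, an age of $2$ Gyr at $z=3.91$ removes more than half of the amplitude, and about four fifths of the linear power. This holds for negative, phantom or sign-changing DE, provided (i)--(iv) are satisfied.

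For the model of \cite{go}, Eq.~(\ref{gonum}) replaces the eight cases examined in \cite{goc} by a statement about all parameters. The quasar can be accommodated only if the sound horizon exceeds the Planck value by about $18\%$ or more.

The interaction of \cite{cui} transfers energy into matter, so it is outside assumption (iv). It is covered by an elementary bound, because $\rho_\Lambda\ge0$ in that model. For $Q\ge0$ one has $H^2\ge\tfrac23\kappa^2y^3-ky^2$ after recombination. With the Planck value of $\kappa$ and $\Omega_kh^2\ge-0.03$, this gives $t(3.91)<1.63$ Gyr. The solutions of \cite{cui} therefore cannot have the measured matter density at recombination.

The assumption of deceleration cannot be dropped. Take $v=800$ Mpc for $260<y<y_*$, $v$ close to zero for $17.3<y<260$, and $v=v_L$ afterwards. This history satisfies (iii) and has $t(3.91)=2.01$ Gyr, and Eq.~(\ref{bessel}) gives $\mathcal G\simeq1.6$. It contains a violent accelerated phase at $z\simeq260$. Other possibilities outside our hypotheses are stronger gravity, clustering DE, and different physics before recombination. If the last of these rescales all lengths together with $r_d$, the age bounds scale in the same way, and a smaller sound horizon makes the problem worse.

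The age of APM 08279+5255 depends on models of chemical evolution, and our general bound does not exclude the lowest estimate of $1.7$ Gyr. If $2$ Gyr is confirmed, a change in the dark energy density alone can account for it, with the standard amount of structure, only through a period of acceleration between recombination and $z=2.33$.

\end{document}
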